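# Updating the Inclusion Criterion of the Gravitational-wave Transient Catalog: A Joint, Population-independent Selection of Candidates from the Fourth Observing Run

Claude

*Autonomous unpublished manuscript*

## Abstract

Versions 4.0–6.0 of the Gravitational-Wave Transient Catalog (GWTC) count a candidate if any of four search pipelines assigns it a probability of astrophysical origin $p_{\rm astro}\geq0.5$. Even with perfectly calibrated pipelines, four-fifths of such a list can be noise. We give a replacement that chooses the false-alarm-rate (FAR) thresholds of all pipelines jointly. It needs no population model, simulations, or trials factor. For Poisson noise with any dependence between pipelines, we prove that the weakest candidate admitted by a given pipeline alone is noise with probability at most $1/2$. We also derive a conservative contamination estimate and a confidence bound on the number of signals in every subset. Applied to the first and third parts of the fourth observing run (O4a and O4c), the rule retains 204 of the 228 unvetoed candidates, ten more than the corresponding trials-factor rule. At least 162 are astrophysical at 90% confidence. For O4a, the conservative contamination estimate falls from 18% to 9%. We report no new detections.

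## 1. Introduction

The census of compact binary mergers compiled by the LIGO–Virgo–KAGRA Collaboration (LVK) has grown rapidly. GWTC-4.0 added 128 candidates from O4a, for a total of 218 (A. G. Abac et al. 2025a). GWTC-5.0 raised the total to 390 and included a reanalysis of O4a, GWTC-4.1 (A. G. Abac et al. 2026). GWTC-6.0 added 100 candidates from O4c, reaching 490 (LVK 2026a). Each total counts candidates with $p_{\rm astro}\geq0.5$ in at least one pipeline, without correcting for the choice of the most favorable pipeline.

Several methods address this choice. S. Banagiri et al. (2023) construct a unified $p_{\rm astro}$ from joint signal and noise distributions. A.-K. Malz et al. (2026) and N. Moustakidis et al. (2026) train classifiers on simulations. These methods require a model of, or representative examples of, the joint response of the pipelines. False discovery rates offer a route that avoids signal models (L. Baggio & G. A. Prodi 2005; D. O. Siegmund et al. 2011; H. Yuzurihara et al. 2019).

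The closest earlier work is the *support-line* procedure of J. A. Soloff et al. (2024), which controls the error probability of the last discovery in one list of $p$-values. Later work treats adaptive versions (S. Mostow & D. Xiang 2026) and dependence between hypotheses (Y. Zhang et al. 2026). For one pipeline, our rule is the Poisson form of their procedure, and our signal-count bound is a linear envelope of a known type (R. Pyke 1959; E. Katsevich & A. Ramdas 2020). To our knowledge, the extension to several arbitrarily dependent rankings of the same candidates, with jointly optimized thresholds, is new.

We have not searched the strain data, and we do not exceed the GWTC-6.0 total of 490. Our improvement is to the criterion that defines the catalog and to what can be guaranteed about its contents.

Section 2 states the rule and its guarantees and presents the selected candidates. Section 3 bounds the number of signals, and Section 4 concludes. Appendix A contains the proofs and Appendix B the arithmetic.

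## 2. Candidate List

Consider $K$ pipelines, where pipeline $k$ analyzes a time of at most $T_k$. We call the noise *unshared* if each noise candidate is reported by only one pipeline.

### 2.1. The Existing Criterion

Suppose that every pipeline analyzes a time $T$, that the FARs are exact, and that the noise is unshared. Let each signal receive the same FAR in all pipelines, with an expected $\rho T$ signals per unit FAR below some value $f_*$ and none above it. Take $\rho\geq1$.

Each pipeline sees $T$ noise candidates per unit FAR, so it correctly assigns $p_{\rm astro}=p=\rho/(1+\rho)$ below $f_*$. The union of the lists contains on average $\rho Tf_*$ signals and $KTf_*$ noise candidates. Its purity is therefore

$$
\frac{\rho}{\rho+K}=\frac{p}{p+K(1-p)}. \tag{1}
$$

For $K=4$ and $p=1/2$, this is $1/5$. Moreover, every candidate admitted by only one pipeline is noise.

GWTC-6.0 gives optimistic and pessimistic purity estimates for its most significant candidates, using the highest and lowest qualifying $p_{\rm astro}$ of each (LVK 2026a). Both estimates equal $p$ in this example, so they need not bracket the true purity.

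Unshared noise appears to be a relevant limit. With the times in Section 2.3, a threshold of $2\ {\rm day}^{-1}$ allows at most about 1474 expected noise candidates in O4a and 1508 in O4c. The catalogs report 1253 and 1322 distinct subthreshold candidates, nearly all thought to be noise. This suggests little sharing at that threshold, although none of our guarantees depends on it.

### 2.2. Joint Selection

We make three assumptions:

1. The noise candidates, each labeled by its FARs in all pipelines, form a Poisson process. The FARs of one candidate may depend on each other in any way.
2. The expected number of noise candidates whose FAR in pipeline $k$ lies in an interval of width $\Delta f$ is at most $T_k\Delta f$. For exact FARs, this follows from their definition.
3. The signals are finite in number and independent of the noise candidates. Their distribution is otherwise arbitrary.

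We treat the maps from triggers to FAR and $p_{\rm astro}$ as fixed. Restricting to the tabulated candidates then preserves these assumptions. Population models used to rank triggers affect sensitivity but not validity.

Fix a floor $f_0\geq0$, and accept every candidate with a FAR below $f_0$ in any pipeline. The expected number of noise candidates accepted in this way is at most $f_0\sum_kT_k$. The rest of this subsection concerns the remaining candidates.

Give each of them coordinates $x_k=T_k({\rm FAR}_k-f_0)$, with $x_k=\infty$ if pipeline $k$ does not report it. Thresholds $u\in[0,\infty)^K$ *admit* a candidate if $x_k\leq u_k$ for some $k$. For a list $\xi$, let $N_\xi(u)$ be the number admitted. For a fixed $b>1$, define

$$
Q_\xi(u)=N_\xi(u)-b\sum_{k=1}^K u_k,\qquad \Phi(\xi)=\max_u Q_\xi(u). \tag{2}
$$

**The selected list consists of the candidates admitted by a maximizer $\hat u$.** Ties are broken lexicographically.

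We use $b=2$. The objective $Q_\xi(u)$ is then a conservative estimate of the *net yield* of fixed thresholds $u$, meaning the number of signals minus the number of noise candidates. This is the quantity whose expectation a cut at $p_{\rm astro}=0.5$ maximizes for a single pipeline.

Let $N$ be the size of the selected list and $V$ the number of noise candidates in it. The *edge candidate* of pipeline $k$ is the least significant candidate admitted by that pipeline alone. It is the first to be lost if that threshold is tightened.

**Result 1 (edge of the list).** For each $k$,

$$
P(\text{pipeline }k\text{ has an edge candidate and it is noise})\leq 1/b. \tag{3}
$$

The bound does not depend on $K$. For the existing criterion, the same probability approaches one in the example of Section 2.1.

**Result 2 (contamination).** From the observed list, compute

$$
H_k(t)=\max_{u:\,u_k\geq t}Q_\xi(u),\qquad r_k=\sup\{t:H_k(t)\geq\Phi(\xi)-1\}. \tag{4}
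$$

Then $E[V]\leq E[\sum_k r_k]$. Thus $\sum_kr_k$ is a conservative estimate of $V$, even though the thresholds were fitted to the same data.

**Result 3 (number of signals).** Fix $a\geq0$. With probability at least $F_K(a)$, every subset $A$ of the candidates simultaneously contains at least $\Phi(A)-a$ signals. Here, with $z_j=(a-j)/b$,

$$
F_K(a)=\Big(1-\frac1b\Big)^{K}\sum_{j=0}^{\lfloor a\rfloor}(-1)^j\binom{K+j-1}{j}e^{z_j}\sum_{m=0}^{K-1}\binom{K-1}{m}\frac{z_j^{\,j+m}}{(j+m)!}. \tag{5}
$$

**Result 4 (efficiency).** Let $b=2$, and let $\bar S$ be the expected total number of signals. Then

$$
E[V]\leq\tfrac12E[N]+\sqrt{K\,E[N]},\qquad
E[N-2V]\geq\sup_uE[Q_\xi(u)]-4\sqrt{K(\bar S+K)}. \tag{6}
$$

The probabilities in Results 1 and 3 cannot be improved: both are attained for unshared noise with exact FARs. In that case, $E[Q_\xi(u)]$ is exactly the expected net yield. Result 4 then shows that the rule comes within $O(\sqrt{\bar S})$ of the best fixed thresholds chosen with full knowledge of the population.

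For example, set $K=4$, $\rho=2$, $f_0=0$, and $\lambda=Tf_*$ in Section 2.1. The existing criterion has expected net yield $-2\lambda$, while ours has at least $\lambda-8\sqrt{2\lambda+4}$.

### 2.3. Selected Candidates

We set $f_0=1\ {\rm yr}^{-1}$, so the LVK high-purity subsets are kept. These contain 86 candidates in O4a and 67 in O4c. Each run has one further candidate below the floor that the LVK vetoed as instrumental.

The rule acts on the *marginal* candidates, which have $p_{\rm astro}\geq0.5$ in some pipeline but no FAR below the floor. There are 42 in Table 2 of GWTC-4.0 and 33 in Table 3 of GWTC-6.0.

O4a had 126.5 days with two detectors and 196.8 days with at least one (A. G. Abac et al. 2025b). We add the five analyzed engineering days to both. O4c had 159.6 days with at least two detectors and 198.2 days with at least one (LVK 2026b). We use the multidetector time for the coherent cWB-BBH search and the longer time for the other pipelines, rounding upward.

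Table 1 gives the result. Appendix B verifies that the thresholds are global maximizers.

**Table 1.** Joint Selection of Marginal Candidates

| Quantity | O4a | O4c |
|---|---|---|
| $T_k$ for cWB-BBH (yr) | 0.361 | 0.437 |
| $T_k$ for other pipelines (yr) | 0.553 | 0.543 |
| cWB-BBH threshold (yr$^{-1}$) | 1 | 1 |
| GstLAL threshold (yr$^{-1}$) | 4.3 | 11 |
| MBTA threshold (yr$^{-1}$) | 4.1 | 4.4 |
| PyCBC threshold (yr$^{-1}$) | 6.2 | 2.5 |
| Marginal candidates retained | 26 of 42 | 25 of 33 |
| $\Phi$ | 13.17 | 8.82 |
| Noise estimate $\sum_kr_k$ | $\leq8.42$ | $\leq11.10$ |
| Expected noise below the floor | $\leq2.020$ | $\leq2.066$ |

**Note.** A candidate is retained if any of its FARs is at or below the corresponding threshold. Rounding of the published FARs could change a borderline decision. The closest is GW250727_220426, whose admission raises $Q$ by only 0.02.

The list contains $86+67+26+25=204$ unvetoed candidates. It retains the possible neutron star–black hole candidates GW230920_064709 and GW250206_212530.

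The guarantees describe repeated observations and do not replace event validation. D. Williams & M. J. Williams (2026) find seven marginal O4a candidates to be noise-like or affected by glitches. Our rule removes four of them but retains GW231026_130704, GW231204_090648, and GW240105_151143.

### 2.4. Comparison with Other Selections

The direct way to apply the procedure of J. A. Soloff et al. (2024) is to merge the pipelines using a trials factor. This gives one coordinate per candidate, $x=(\sum_kT_k)(\min_k{\rm FAR}_k-f_0)$. Its optimal thresholds are $4.5\ {\rm yr}^{-1}$ in O4a and $4.9\ {\rm yr}^{-1}$ in O4c, which retain $24+17=41$ marginal candidates. The joint rule retains 51, with the same bound of $1/2$ at each edge.

We can also compare with the published list. If each pipeline's $p_{\rm astro}$ is calibrated, summing $1-p_{\rm astro}$ over its entries with $p_{\rm astro}\geq0.5$ estimates its noise count without bias. Adding these sums is conservative for the union, and unbiased for unshared noise.

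We have evaluated the sums for O4a only, treating entries above 0.99 as one. They are 3.45, 6.01, 5.91, and 7.28 for cWB-BBH, GstLAL, MBTA, and PyCBC. Including the vetoed candidate, the comparison is as follows:

1. The GWTC-4.0 list has 129 members, a noise estimate of 22.7 (18%), and an estimated net yield of 84.
2. The joint selection has 113 members, a noise estimate of 10.4 (9%), and an estimated net yield of 92.

These are conservative estimates under their respective calibration assumptions. The true noise counts are unknown.

## 3. Number of Astrophysical Signals

Any choice of thresholds gives a lower bound on $\Phi$, and hence on the number of signals through Result 3. For $b=2$, Equation (5) gives $F_4(4.1)=0.903$. To combine the runs, we count each pipeline in each run separately and use $F_8(7)=0.906$.

To allow for rounding, we raise each threshold above the floor to the top of its rounding interval. The selected marginal candidates then give

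$$
\Phi_{\rm O4a}\geq26-1.106\,(3.35+3.15+5.25)>13.00,
$$

$$
\Phi_{\rm O4c}\geq25-1.086\,(10.5+3.45+1.55)>8.16.
$$

For the full selected lists, we apply Result 3 with $f_0=0$. This adds $87-2(2.020)$ in O4a and $68-2(2.066)$ in O4c. In O4a, the cWB-BBH threshold can also be lowered to $0.55\ {\rm yr}^{-1}$ without losing a candidate, which adds 0.32. The resulting bounds on $\Phi$ are 96.28 and 72.03. Subtracting $a$ and rounding up gives Table 2.

**Table 2.** Lower Limits on the Number of Signals at 90% Confidence

| Set | O4a | O4c | Both runs |
|---|---|---|---|
| Selected marginal candidates | 9 | 5 | 15 |
| Full selected list | 93 | 68 | 162 |
| FAR $<1\ {\rm yr}^{-1}$ only, for reference | 83 | 64 | 148 |

**Note.** Each entry is a separate 90% statement. The last row subtracts the Poisson 90th percentiles 4, 4, and 7, for means 2.020, 2.066, and 4.086, from the counts 87, 68, and 155.

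The limit of 162 exceeds the 153 candidates in the two high-purity subsets. Under our assumptions, those subsets therefore omit real signals, whatever the source population.

This is not the largest limit obtainable if only the total count matters. Merging all eight lists with a trials factor, and taking $b=5/4$ and a threshold of $4.95\ {\rm yr}^{-1}$, gives 167 (Appendix B). We chose that slope after inspecting the tables, so we regard this figure as exploratory. The value $b=2$ is fixed by the catalog's own criterion of even odds.

## 4. Conclusion

The inclusion criterion of GWTC-4.0 through GWTC-6.0 can produce a list dominated by noise even when every pipeline is calibrated. The joint rule in Equation (2) controls the error probability at each edge of the list, for any number of pipelines and any dependence between them. It also provides a contamination estimate and simultaneous bounds on signal counts. In O4a and O4c, it selects 204 unvetoed candidates, at least 162 of which are astrophysical at 90% confidence.

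These conclusions require valid FARs and Poisson noise. Underestimated backgrounds or clustered glitches could invalidate them, and our analysis of published tables was not blind. We have not treated the other observing periods, the GWTC-4.1 reanalysis, or the subthreshold lists. The rule applies to those data unchanged and could admit candidates that no pipeline places above $p_{\rm astro}=0.5$.

## Data Availability

All inputs come from the cited catalog papers. The calculations were done by hand, without simulations or software.

## Appendix A. Derivations

Write $\eta$ for the noise process, $\nu$ for its intensity measure, and $\xi$ for the full list. Assumption 2 states that $\nu\{x:x_k\in B\}\leq|B|$ for Borel sets $B\subset[0,\infty)$, where $|B|$ is the length of $B$.

By the Poisson strong law, the number of candidates with $x_k\leq t$ is almost surely at most $t+o(t)$. Since $b>1$, $Q_\xi(u)\to-\infty$ as $\sum_ku_k\to\infty$. The function $Q_\xi$ is upper semicontinuous, so the maxima in Equations (2) and (4) exist.

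Adding a candidate $x$ raises $Q_\xi(u)$ by one exactly when $u_k\geq x_k$ for some $k$. Therefore

$$
\Phi(\xi+x)=\max\Big\{\Phi(\xi),\ 1+\max_kH_k(x_k)\Big\}, \tag{A1}
$$

where $H_k$ is computed from $\xi$ and $H_k(\infty)=-\infty$.

We also use the Mecke equation (G. Last & M. Penrose 2017, Theorem 4.1). After conditioning on the signals, which Assumption 3 permits, it gives, for nonnegative measurable $h$,

$$
E\sum_{x\in\eta}h(x,\xi)=E\int h(x,\xi+x)\,\nu(dx). \tag{A2}
$$

### A.1. Edge of the List

Fix $\xi$ and $k$. Define $M_k(t)=\max_{u:\,u_k=t}Q_\xi(u)$, so that $H_k(t)=\max_{s\geq t}M_k(s)$, and set

$$
B_k(\xi)=\{t\geq0:\ M_k(t)=H_k(t)\geq\Phi(\xi)-1\}.
$$

We first show that $|B_k(\xi)|=1/b$. The function $M_k(t)+bt$ depends on $t$ only through the set of candidates with $x_k\leq t$. It is thus a nondecreasing, right-continuous step function with finitely many steps in any bounded interval.

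Between consecutive steps $t_j$ and $t_{j+1}$, we have $H_k(t)=\max\{M_k(t),H_k(t_{j+1})\}$. Because $M_k$ jumps only upward, $H_k$ is continuous. Apart from isolated points, it has slope $-b$ where $M_k=H_k$ and slope zero elsewhere. It starts at $\Phi(\xi)$ and tends to $-\infty$. Its first unit of decrease therefore takes place on $B_k(\xi)$, which gives $b|B_k(\xi)|=1$.

Now suppose that $x$ is the edge candidate of pipeline $k$ in $\xi+x$, with maximizer $\hat u$. Then $\hat u_k=x_k$, since otherwise lowering $\hat u_k$ to $x_k$ would lose no candidate and increase $Q$. It follows that

$$
1+M_k(x_k)\geq1+Q_\xi(\hat u)=\Phi(\xi+x)\geq\max\{\Phi(\xi),\,1+H_k(x_k)\}.
$$

Hence $x_k\in B_k(\xi)$. By Equation (A2), the expected number of noise edge candidates of pipeline $k$ is at most

$$
E\,\nu\{x:x_k\in B_k(\xi)\}\leq E|B_k(\xi)|=1/b.
$$

This proves Result 1.

For sharpness, let $e_k(t)$ denote a candidate with $x_k=t$ and all other coordinates infinite. For almost every $t\in B_k(\xi)$, we have $1+H_k(t)>\Phi(\xi)$, and $H_k$ strictly decreases just beyond $t$. Every maximizer for $\xi+e_k(t)$ then has $u_k=t$, so the added candidate is the edge.

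For exact, unshared noise, $\nu$ is length measure on each of the $K$ sets $\{e_k(t):t\geq0\}$. The expected number of noise edge candidates is then exactly $1/b$. There is almost surely at most one, so Equation (3) is an equality.

### A.2. Contamination

Suppose that $x$ is admitted in $\xi+x$, so that $x_k\leq\hat u_k$ for some $k$. Then

$$
1+H_k(x_k)\geq1+Q_\xi(\hat u)=\Phi(\xi+x)\geq\Phi(\xi).
$$

Thus $x_k\leq r_k(\xi)$. Equation (A2) and a union bound give

$$
E[V]\leq E\sum_k\nu\{x:x_k\leq r_k(\xi)\}\leq E\sum_kr_k(\xi),
$$

which is Result 2.

### A.3. Number of Signals

If a subset $A$ contains $s$ signals, then $N_A(u)\leq s+N_\eta(u)$ for every $u$. Hence $s\geq\Phi(A)-\Phi(\eta)$ for all subsets at once. It suffices to show that

$$
P\{\Phi(\eta)\leq a\}\geq F_K(a). \tag{A3}
$$

We do this by proving that unshared noise is the worst case. The idea of replacing shared random variables by independent ones is familiar from percolation theory (C. McDiarmid 1980).

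First replace all coordinates above some $L$ by $\infty$, and discard candidates with no finite coordinate. Call the resulting finite intensity $\nu_0$. Let $\nu_1$ be the sum of the length measures on the sets $\{e_k(t):0\leq t\leq L\}$. For $0\leq\theta\leq1$, let $\eta_\theta$ be a Poisson process with intensity $\nu_\theta=(1-\theta)\nu_0+\theta\nu_1$.

Define $G(\zeta)=\mathbf 1\{\Phi(\zeta)>a\}$ and $D_xG(\zeta)=G(\zeta+x)-G(\zeta)\geq0$. Writing $\|\nu_\theta\|$ for the total mass, we have

$$
E[G(\eta_\theta)]=e^{-\|\nu_\theta\|}\sum_{n\geq0}\frac1{n!}\int G\,d\nu_\theta^{\,n}.
$$

Since $G$ is bounded and the measures are finite, we may differentiate term by term. This gives the standard perturbation formula (G. Last & M. Penrose 2017, Chapter 19),

$$
\frac{d}{d\theta}E[G(\eta_\theta)]=E\int D_xG(\eta_\theta)\,(\nu_1-\nu_0)(dx). \tag{A4}
$$

Equation (A1) implies that $\Phi(\zeta+x)=\max_k\Phi(\zeta+e_k(x_k))$. Consequently,

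$$
D_xG=\max_kD_{e_k(x_k)}G\leq\sum_kD_{e_k(x_k)}G.
$$

Integrating and using Assumption 2,

$$
\int D_xG\,d\nu_0\leq\sum_k\int_0^LD_{e_k(t)}G\,dt=\int D_xG\,d\nu_1.
$$

Because $D_{e_k(t)}G$ is nonincreasing in $t$, this step needs only $\nu\{x_k\leq t\}\leq t$. Conservative capping of very small FARs is therefore harmless.

The derivative in Equation (A4) is thus nonnegative. At $\theta=1$, the maximization separates into $K$ independent problems. Letting $L\to\infty$, the truncated maxima increase to the full ones, and

$$
P\{\Phi(\eta)>a\}\leq P\Big\{\sum_kW_k>a\Big\},\qquad W_k=\sup_{t\geq0}\,[\Pi_k(t)-bt], \tag{A5}
$$

where the $\Pi_k$ are independent unit-rate Poisson counting processes.

Put $\alpha=1/b$. Each $W_k$ is distributed as the stationary waiting time of a queue with Poisson arrival rate $\alpha$ and unit service time. The Pollaczek–Khinchine formula (S. Asmussen 2003) gives

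$$
E[e^{-sW_k}]=\frac{(1-\alpha)s}{s-\alpha+\alpha e^{-s}},\qquad E[W_k]=\frac1{2(b-1)}. \tag{A6}
$$

For large $s$, the Laplace transform of the distribution function of $\sum_kW_k$ can be expanded as

$$
\frac{(1-\alpha)^Ks^{K-1}}{(s-\alpha+\alpha e^{-s})^K}
=(1-\alpha)^K\sum_{j\geq0}\sum_{m=0}^{K-1}(-1)^j\binom{K+j-1}{j}\binom{K-1}{m}\frac{\alpha^{j+m}e^{-js}}{(s-\alpha)^{j+m+1}}.
$$

Inverting term by term gives Equation (5), which proves Equation (A3) and Result 3. For exact, unshared noise and no signals, the statement fails precisely when $\Phi(\eta)>a$, and Equation (A5) is an equality. The confidence level is therefore sharp.

### A.4. Efficiency

Let $b=2$ and $U=\sum_k\hat u_k$. For $\epsilon>0$, define

$$
Z_\epsilon=\sup_u\Big[N_\eta(u)-(1+\epsilon)\sum_ku_k\Big].
$$

Then $V\leq(1+\epsilon)U+Z_\epsilon$. Equations (A5) and (A6), applied with slope $1+\epsilon$, give $E[Z_\epsilon]\leq K/(2\epsilon)$.

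Since $\Phi(\xi)\geq0$, we have $2U\leq N$. If $S$ is the total number of signals, then

$$
2U\leq S+V\leq S+\tfrac32U+Z_{1/2},
$$

so $E[U]\leq2(\bar S+K)$. Optimizing over $\epsilon$ gives

$$
E[V]\leq E[U]+\sqrt{2K\,E[U]}. \tag{A7}
$$

Substituting $E[U]\leq E[N]/2$ proves the first inequality of Result 4. For the second, write $N-2V=\Phi(\xi)-2(V-U)$. The claim follows from $E[\Phi(\xi)]\geq\sup_uE[Q_\xi(u)]$, Equation (A7), and $E[U]\leq2(\bar S+K)$.

## Appendix B. Numerical Details

### B.1. Optimality of the Thresholds

Choose any set $C$ of marginal candidates. Let $n_k(f)$ count the marginal candidates outside $C$ whose FAR in pipeline $k$ is at most $f$. Define $m_k(f)=n_k(f)-2T_k(f-f_0)$. For any FAR thresholds $f_k\geq f_0$,

$$
Q\leq|C|+\sum_km_k(f_k). \tag{B1}
$$

We use the following sets $C$:

1. O4a: GW230708_071859, GW230822_230337, GW231026_130704, GW231113_150041, GW231120_022103, and GW231126_010928.
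2. O4c: GW250206_212530, GW250207_160944, GW250806_074831, GW250929_024108, and GW251110_054357.

Each $m_k$ attains its maximum at the floor or at a tabulated FAR. Table 3 lists all relevant FARs below $30\ {\rm yr}^{-1}$. From that value upward, the penalty exceeds the pipeline's total number of entries outside $C$ by more than one, so $m_k<-1$.

**Table 3.** FARs of Marginal Candidates outside $C$

| Run | Pipeline | FARs (yr$^{-1}$) | $\max m_k$ | Bound on $r_k$ |
|---|---|---|---|---|
| O4a | cWB-BBH | 3.9, 6.2, 7.5, 17 | 0 | 0.500 |
| | GstLAL | 1.5, 2.8, 2.9, 3.5, 3.6, **4.3** | 2.350 | 2.325 |
| | MBTA | 1.0, 1.6, 2.0, 2.5, 4.0, **4.1**, 6.5, 6.9, 8.2, 16, 20 | 2.571 | 2.215 |
| | PyCBC | 2.2, 3.2, 3.3, 3.5, 4.5, 4.8, 6.2, **6.2**, 8.4, 12, 14, 15, 18, 29 | 2.249 | 3.376 |
| O4c | cWB-BBH | 5.4, 6.4, 7.3, 7.6, 8.1 | 0 | 0.500 |
| | GstLAL | 1.4, 2.9, 4.3, 4.7, 4.8, 6.1, 6.6, 7.1, 8.5, 10, 10, 11, **11**, 22, 26, 28 | 2.140 | 5.930 |
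| | MBTA | 1.6, 2.0, 3.3, 3.5, **4.4**, 6.8, 27, 28 | 1.308 | 2.347 |
| | PyCBC | 2.5, **2.5**, 3.8, 5.2, 8.4, 8.7, 9.2, 10, 11 | 0.371 | 2.315 |

**Note.** Bold entries maximize $m_k$. For cWB-BBH, the maximum is at the floor.

At these thresholds, every member of $C$ is admitted and no other candidate is counted twice. Equation (B1) is then an equality with every term maximal, which proves global optimality.

Equation (B1) also shows that $r_k\leq T_k(f-f_0)$, where $f$ is the largest FAR with $m_k(f)\geq\max m_k-1$. This gives the last column.

### B.2. Confidence Levels

For $b=2$, the successive terms of Equation (5) give

$$
16F_4(4.1)=115.661-136.749+36.939-1.403+0.000=14.448,
$$

$$
256F_8(7)=24311.12-55028.38+43288.34-13959.55+1670.29-49.93+0.10=231.99.
$$

For the exploratory limit in Section 3, 197 candidates have a FAR below $4.95\ {\rm yr}^{-1}$. With $K=1$ and $b=5/4$, this gives $\Phi\geq197-1.25(4.086)(4.95)>171.7$.

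Since $e^{0.43}-1<0.43b$, the process $\exp\{0.43[\Pi(t)-bt]\}$ is a nonnegative supermartingale starting at one. Its maximal inequality gives $P(W>5.4)\leq e^{-0.43\times5.4}<0.1$. Subtracting 5.4 and rounding up yields 167.
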